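\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ent}{\mathbf H}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Averaged large deviations in correlated environments]
{Averaged large deviations for the empirical process of random walks in
correlated environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

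\begin{abstract}
We prove a large deviations principle, under the averaged law, for the
empirical process of the environment and the steps seen by a random walk in a
static random environment on $\Z^d$, $d\ge2$. The environment is only required
to have finite energy and to decouple at macroscopic distances, which allows
for instance the critical planar Ising model. The rate functional is explicit.
It is convex but, unlike the usual process-level entropies, not affine: any
part of the empirical process with zero drift can be produced inside a trap,
and pays nothing for its environment.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A motivating example}
Freeze a spin configuration $\omega$ drawn from a Gibbs measure on $\Z^d$, and
let a tracer $(X_k)$ hop with probabilities that depend on the spins around
it. An experiment records a quantity
\begin{equation}\label{e:obs}
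\sum_{k=0}^{n-1} f(T_{X_k}\omega,X_{k+1}-X_k),
\qquad (T_y\omega)_x:=\omega_{x+y},
\end{equation}
such as the displacement or the magnetization met along the way. If it is
repeated on fresh samples, the statistics of \eqref{e:obs} are those of the
\emph{averaged} law, under which both the spins and the tracer are random. An
atypical value can then arise in two ways. The tracer may travel along a tube
of atypical spins, whose cost is proportional to its length. Or it may run
many times around a closed circuit of atypical spins, whose cost does not grow
with $n$. The problem is to find the best combination of these mechanisms and
to show that nothing is cheaper.

For a fixed typical environment, large deviations are known in every uniformly
elliptic ergodic medium, both for the velocity \cite{V} and for the whole
process seen from the particle \cite{RS}. The averaged theory is much less
complete. The velocity was treated by Comets, Gantert and Zeitouni \cite{CGZ}
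for $d=1$, and by Varadhan \cite{V} for i.i.d.\ environments in any dimension;
see \cite{PZ,Y} for properties of his rate function. Rassoul-Agha \cite{R}
extended Varadhan's result to Gibbs fields with strong mixing of
Dobrushin--Shlosman type. For the process seen from the particle, an averaged
principle was proved by Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} in
dynamic environments that are independent in time, where the walk never meets
the same variable twice. They point out that averaged principles are open in
general without this independence. We know of no published averaged principle
at process level for a static environment in $d\ge2$, and of none even for the
velocity in a field such as the critical Ising model. Both are obtained here.

The method comes from the work of Mariani and Zambotti \cite{MZ} on heavy
tailed Markov renewal processes. They include in the empirical measure the
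length of the current waiting time, valued in $[0,+\infty]$. Time spent in very
long waits survives in the limit as mass at $+\infty$. This mass has its own
test function in the upper bound, and is reproduced by long finite waits in the
lower bound. Our walk has no renewal structure. The role of the waiting time is
played by the lag of the walk behind its own record in a given direction, which
obeys Lindley's recursion \cite{L}. At finite lag the walk must keep paying for
new sites. Mass at infinite lag is charged for its steps only, and is
reproduced by large finite traps. The special role of zero velocity goes back
to \cite{V}; see also \cite{DRSZ} for confinement strategies in i.i.d.\
environments.

\subsection{Main results}
Throughout, $d\ge2$, $|x|$ is the supremum norm and
$B_r:=\{x\in\Z^d:|x|\le r\}$. We write $\cP(Y)$ for the probability measures on
a compact metric space $Y$, with the weak topology, $|\mu|$ for the mass of a
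measure, and $\Ent(\cdot\,|\,\cdot)$ for relative entropy. Let $\Sigma$ be a
closed subset of $\{0,1\}^{\mathbb N}$, for example a finite alphabet, and let
$\Omega:=\Sigma^{\Z^d}$. The model is specified by the following data.
\begin{enumerate}[\upshape(a)]
\item A translation invariant measure $\bbP\in\cP(\Omega)$.
\item A finite set of steps $\cR\subset\Z^d$, such that every point of $\Z^d$
is a sum of elements of $\cR$.
\item A continuous function $\pi:\Omega\times\cR\to\,]0,1]$ with
$\sum_z\pi(\omega,z)=1$. It may depend on infinitely many sites.
\end{enumerate}
Given $\omega$, the walk starts at $X_0=0$ and jumps from $x$ to $x+z$ with
probability $\pi(T_x\omega,z)$. The joint law of $\omega\sim\bbP$ and of the
walk is denoted by $P$. The restriction on $\Sigma$ is only a choice of
coordinates: a field with values in a compact metric space can be encoded site
by site in binary digits, with a continuous decoding map.

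Let $\sigma^r$ denote the first $r$ digits of $\sigma\in\Sigma$. An
\emph{$r$-pattern} on a finite set $V\subset\Z^d$ is a nonempty event that
prescribes $\omega^r_x$ for all $x\in V$. We assume the following for every
$r\ge1$.
\begin{enumerate}[\upshape({A}1)]
\item \emph{Finite energy.} There is $c_r>0$ such that
$\bbP(A\cap A')\ge c_r\bbP(A')$ whenever $A$ is an $r$-pattern on one site and
$A'$ is an $r$-pattern on a set, possibly empty, not containing that site.
\item \emph{Macroscopic decoupling.} For every $\eps>0$ and all large $n$,
\[
e^{-\eps n}\,\bbP(A)\bbP(A')\le\bbP(A\cap A')\le e^{\eps n}\,\bbP(A)\bbP(A')
\]
whenever $A,A'$ are $r$-patterns on sets $V,V'$ with $V\subset B_n$,
$|V|\le n$ and $\dist(V,V')\ge\eps n$.
\end{enumerate}
Condition (A2) is in the spirit of ratio weak mixing \cite{A} and of asymptotic
decoupling \cite{Pf}, but it tolerates any subexponential error.

The process seen from the particle lives on the compact space
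$W:=\Omega\times\cR^{\Z}$. Its points are written $w=(\omega,(z_j)_{j\in\Z})$,
and the shift is $Sw:=(T_{z_1}\omega,(z_{j+1})_j)$. We set $X_0=0$ and
$X_k-X_{k-1}=z_k$ for $k\in\Z$. A \emph{path} of length $n$ is an element
$\gamma\in\cR^n$, with positions $\gamma_0=0,\gamma_1,\dots,\gamma_n$. Given
$\omega$, complete $\gamma$ in both directions with a fixed step to obtain
$w\in W$, and set
\[
L_n(\omega,\gamma):=\frac1n\sum_{k=0}^{n-1}\delta_{S^kw}\in\cP(W).
\]
The \emph{empirical process} $L_n$ is obtained by taking for $\gamma$ the first
$n$ steps of the walk. The choice of completion has no effect on large
deviations.

Let $\cM$ be the set of finite $S$-invariant measures on $W$, and let $\cM_1$
and $\cM_e$ consist of the probabilities and of the ergodic probabilities in
$\cM$. For $\mu\in\cM$ we write $\mu=\int\nu\,\lambda_\mu(d\nu)$ for the ergodic
decomposition and $m(\mu):=\int z_1\,d\mu$ for the drift. The rate functional
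is built from two entropies. The first is of Donsker--Varadhan type and charges
only the steps:
\[
H(\mu):=\int\Ent\big(q_\mu\,\big|\,\pi(\omega,\cdot)\big)\,d\mu,
\]
where $q_\mu$ is the conditional law of $z_1$ given $\omega$ and
$(z_j)_{j\le0}$.

The second also charges the environment. Call $\gamma_k+B_r$ the \emph{window}
of $\gamma$ at time $k$, and let $V_r(\gamma)$ be the union of the windows at
times $0\le k<n$. A \emph{block} is a subset $b$ of $W$ obtained by prescribing
the path $\gamma=(z_1,\dots,z_n)$ and an $r$-pattern on $V_r(\gamma)$. We write
$\bbP(b)$ for the probability of this pattern, and $\cB_{n,r}$ for the finite
partition of $W$ into blocks. For $\nu\in\cM_e$ with $m(\nu)\ne0$ set
\begin{equation}\label{e:J}
J_r(\nu):=\lim_{n\to\infty}\frac1n\sum_{b\in\cB_{n,r}}
\nu(b)\log\frac{\nu(b)}{\bbP(b)}-\int\log\pi(\omega,z_1)\,d\nu ,
\end{equation}
and $J(\nu):=\sup_rJ_r(\nu)$. The limit exists by Lemma~\ref{l:J}. If
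$m(\nu)=0$, set $J_r(\nu)=J(\nu):=+\infty$. Extend $J_r$ and $J$ to $\cM$ by
integrating against $\lambda_\mu$. Finally, for $\mu\in\cM_1$,
\begin{equation}\label{e:I}
I(\mu):=\inf\big\{J(\mu')+H(\mu'')\,:\ \mu',\mu''\in\cM,\
\mu'+\mu''=\mu,\ m(\mu'')=0\big\},
\end{equation}
and $I:=+\infty$ on $\cP(W)\setminus\cM_1$. Only the total drift of $\mu''$ has
to vanish; its ergodic components may all be ballistic.

\begin{prop}\label{p:dual}
For $\mu\in\cM_1$ the infimum in \eqref{e:I} is attained, and
\begin{equation}\label{e:dual}
I(\mu)=\sup_{\theta\in\R^d}\int
\min\big\{J(\nu),\,H(\nu)+\theta\cdot m(\nu)\big\}\,\lambda_\mu(d\nu).
\end{equation}
\end{prop}

\begin{theorem}\label{t:main}
Assume {\upshape(A1)} and {\upshape(A2)}. Under $P$, the empirical process
satisfies a large deviations principle with speed $n$ and convex good rate $I$.
That is, for $\mathcal C$ closed and $\mathcal O$ open in $\cP(W)$,
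\[
\limsup_{n\to\infty}\frac1n\log P(L_n\in\mathcal C)\le-\inf_{\mathcal C}I,
\qquad
\liminf_{n\to\infty}\frac1n\log P(L_n\in\mathcal O)\ge-\inf_{\mathcal O}I .
\]
Moreover $I\ge H$ on $\cM_1$, with equality at every $\mu$ of zero drift, and
$I=J$ at every ergodic measure of nonzero drift.
\end{theorem}

The next statement shows that (A2) is a mild condition, and that it cannot be
replaced by mixing in the sense of ergodic theory.

\begin{prop}\label{p:ex}
Conditions {\upshape(A1)} and {\upshape(A2)} hold in the following cases.
\begin{enumerate}[\upshape(i)]
\item $\bbP$ is i.i.d.\ and its one-site law has support $\Sigma$.
\item $\Sigma$ is finite and $\bbP$ is the Gibbs measure of a translation
invariant, absolutely summable potential, of any range, satisfying Dobrushin's
uniqueness condition.
\item $\bbP$ is the nearest-neighbour ferromagnetic Ising measure, either with
$d=2$ and any parameters for which the Gibbs measure is unique, the critical
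point included, or with $d\ge3$, zero field and $\beta<\beta_c$.
\end{enumerate}
On the other hand, there are a mixing field satisfying {\upshape(A1)} and a
nearest-neighbour walk in it such that $X_n/n$ satisfies no large deviations
principle with speed $n$ under $P$.
\end{prop}

Since $\pi$ is any positive continuous function, case (i) already contains
environments whose correlations decay arbitrarily slowly. We make no claim
about the Ising model in the region of phase coexistence.

\subsection{Large deviations for the velocity}
Define the cost of confinement by
\[
\xi:=\min\{H(\mu):\mu\in\cM_1,\ m(\mu)=0\}.
\]
It depends on $\pi$ but not on $\bbP$.

\begin{coro}\label{c:vel}
Assume {\upshape(A1)} and {\upshape(A2)}. Under $P$, the velocity $X_n/n$
satisfies a large deviations principle with speed $n$ and convex good rate
\begin{equation}\label{e:I1}
I_1(v)=\inf\big\{J(\mu)+(1-|\mu|)\,\xi\,:\ \mu\in\cM,\ |\mu|\le1,\
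m(\mu)=v\big\},
\end{equation}
and $I_1(0)=\xi$. If $\pi(\omega,z)=\pi(\omega_0,z)$ depends on one site only,
then
\begin{equation}\label{e:xi}
\xi=-\inf_{\theta\in\R^d}\,\max_{\sigma\in\Sigma}\,
\log\sum_{z\in\cR}\pi(\sigma,z)\,e^{\theta\cdot z}.
\end{equation}
\end{coro}

As in \cite{MZ}, the missing mass in \eqref{e:I1} is charged linearly. For
i.i.d.\ environments \eqref{e:xi} is the value found in \cite{V}.

Section~\ref{s:I} studies the functional $I$ and proves
Proposition~\ref{p:dual}. The upper bound is proved in Section~\ref{s:up}, and
the lower bound in Sections~\ref{s:lln} and \ref{s:low}.
Corollary~\ref{c:vel} is deduced in Section~\ref{s:contr}, and
Proposition~\ref{p:ex} is proved in Section~\ref{s:ex}.

\section{The functional $I$}\label{s:I}

We first remove $\pi$ from the problem. The function
$u(w):=\log(|\cR|\,\pi(\omega,z_1))$ is continuous. Up to time $n$, the law $P$
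has density $e^{nL_n(u)}$ with respect to the law defined by $\pi\equiv1/|\cR|$.
Passing from $1/|\cR|$ to $\pi$ subtracts $\mu(u)$ from each of $H(\mu)$,
$J(\mu)$ and $I(\mu)$. By the tilted form of Varadhan's lemma
\cite[Theorem III.17]{dH}, it subtracts the same quantity from the large
deviations rate.

\emph{In Sections~\ref{s:I}--\ref{s:low} we therefore assume that
$\pi\equiv1/|\cR|$.} The steps are then i.i.d.\ and independent of $\omega$, so
that $P(b)=|\cR|^{-n}\bbP(b)$ for $b\in\cB_{n,r}$. For $\mu\in\cM_1$ set
\[
\Ent_{n,r}(\mu):=\sum_{b\in\cB_{n,r}}\mu(b)\log\frac{\mu(b)}{P(b)}\ge0 .
\]
Then \eqref{e:J} reads $J_r(\nu)=\lim_n\Ent_{n,r}(\nu)/n$. Since the partitions
refine as $r$ grows, $J_r$ is nondecreasing in $r$.

The assumptions on $\bbP$ will be used in the following form. Let
$C_r:=|B_r|\log(1/c_r)$. By (A1), $\bbP(b)\ge e^{-C_rn}$ for every
$b\in\cB_{n,r}$.

\begin{lemma}\label{l:dec}
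Given $r$ and $\eps>0$, the following holds for all large $\ell$. Let $\gamma$
be a path of length $\ell$, and $A'$ a union of $r$-patterns on a finite set
$V'$. Call a time $k<\ell$ \emph{bad} if $\dist(\gamma_k,V')\le\eps\ell$. Let
$N$ be the number of bad times and $V^\circ$ the union of the windows at the
other times.
\begin{enumerate}[\upshape(i)]
\item If $A$ is a union of $r$-patterns on $V^\circ$, then
\[
e^{-\eps\ell}\,\bbP(A)\bbP(A')\le\bbP(A\cap A')\le
e^{\eps\ell}\,\bbP(A)\bbP(A').
\]
\item If $A$ is an $r$-pattern on $V_r(\gamma)$, then
$\bbP(A\cap A')\le e^{\eps\ell+C_rN}\,\bbP(A)\bbP(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an integer $K$, depending on $r$ and $\cR$, such that
$V_r(\gamma)\subset B_{K\ell}$ and $|V_r(\gamma)|\le K\ell$. For large $\ell$ we
have $\dist(V^\circ,V')\ge\eps\ell/2$. So (i) follows from (A2), with $n=K\ell$
and $\eps/(2K)$ in place of $\eps$, by summing over patterns. For (ii), let
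$A^\circ\supset A$ be the restriction of the pattern $A$ to $V^\circ$. At most
$N|B_r|$ sites are dropped, so $\bbP(A^\circ)\le e^{C_rN}\bbP(A)$ by (A1). Now
apply (i) to $A^\circ$.
\end{proof}

\begin{lemma}\label{l:J}
The limit in \eqref{e:J} exists. If $\mu\in\cM_1$ and $m(\nu)\ne0$ for
$\lambda_\mu$-a.e.\ $\nu$, then $\Ent_{n,r}(\mu)/n\to J_r(\mu)$.
\end{lemma}

\begin{proof}
Let $e_n(w):=-\log\bbP(b)$, where $b\in\cB_{n,r}$ contains $w$. This function
is nondecreasing in $n$, and $0\le e_n\le C_rn$. We have
$\cB_{n,r}=\bigvee_{k<n}S^{-k}\cB_{1,r}$ and
\[
\Ent_{n,r}(\mu)=n\log|\cR|+\mu(e_n)+\sum_{b\in\cB_{n,r}}\mu(b)\log\mu(b).
\]
Divided by $n$, the last sum converges to minus the Kolmogorov--Sinai entropy
$h_\mu(S,\cB_{1,r})$, which is the $\lambda_\mu$-integral of
$h_\nu(S,\cB_{1,r})$ by \cite[Theorem 8.4]{W}. By dominated convergence, it
remains to show that $\nu(e_n)/n$ converges when $\nu\in\cM_e$ and
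$v:=m(\nu)\neq0$.

Fix $\eps>0$, and let $N_\ell(w)$ be the number of $k\in[0,\ell[$ such that
$|X_k-X_j|\le\eps\ell+r$ for some $j<0$. By Lemma~\ref{l:dec}(ii) and
translation invariance, for large $\ell$ and all $i\ge1$,
\[
e_{(i+1)\ell}\ge e_{i\ell}+(e_\ell-\eps\ell-C_rN_\ell)\circ S^{i\ell}.
\]
Hence $\liminf_n\nu(e_n)/n\ge\nu(e_\ell)/\ell-\eps-C_r\nu(N_\ell)/\ell$. Almost
surely $X_k/k\to v$ as $k\to\pm\infty$, so that
$\inf_{j<0}|X_k-X_j|\ge|v|k/2$ for large $k$. As $N_\ell\le\ell$, this gives
$\limsup_\ell\nu(N_\ell)/\ell\le2\eps/|v|$. Letting $\ell\to\infty$ and then
$\eps\to0$, we obtain $\liminf_n\nu(e_n)/n\ge\limsup_\ell\nu(e_\ell)/\ell$.
\end{proof}

Let $\mathcal G$ be the set of functions $G=\log(|\cR|\,p(z_1))$ on $W$, where
$p$ is a strictly positive probability vector on $\cR$ that depends on finitely
many digits of $\omega$ and finitely many of the steps $z_j$, $j\le0$.

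\begin{lemma}\label{l:H}
For $\mu\in\cM$ one has
$H(\mu)=\int H\,d\lambda_\mu=\sup_{G\in\mathcal G}\mu(G)$. In particular $H$ is
lower semicontinuous.
\end{lemma}

\begin{proof}
By the ergodic theorem for $S^{-1}$, applied to local functions, the ergodic
component of $w$ is a.e.\ a function of $(\omega,(z_j)_{j\le0})$. So $q_\mu$ is
a version of $q_\nu$ for $\lambda_\mu$-a.e.\ $\nu$, which gives the first
identity. Next, $H(\mu)-\mu(G)=\int\Ent(q_\mu|p)\,d\mu\ge0$. To approach
equality take $p=(1-\delta)q^r+\delta/|\cR|$, where $q^r$ is the conditional law
of $z_1$ given $\omega^r$ on $B_r$ and $z_{-r},\dots,z_0$. Let $r\to\infty$,
using martingale convergence, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dual}]
By uniqueness of the ergodic decomposition, the splittings $\mu=\mu'+\mu''$
correspond to the functions $f:\cM_e\to[0,1]$, through
$\lambda_{\mu'}=f\lambda_\mu$. With the convention $0\cdot\infty=0$, set for
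$y\in\R^d$
\[
\Phi(y):=\inf\Big\{\int\big(fJ+(1-f)H\big)\,d\lambda_\mu\,:\
\int(1-f)\,m\,d\lambda_\mu=y\Big\},
\]
so that $I(\mu)=\Phi(0)$. The functions $f$ form a weak$^*$ compact convex
subset of $L^\infty(\lambda_\mu)$, and the constraint is affine and continuous.
The cost is convex and lower semicontinuous, being the supremum over $N$ of the
costs with $J$ replaced by $\min\{J,N\}$. Thus $\Phi$ is convex and lower
semicontinuous, and its infimum is attained. By the Fenchel--Moreau theorem,
$\Phi(0)=\sup_\theta\inf_y(\Phi(y)+\theta\cdot y)$. The inner infimum is an
unconstrained minimization over $f$, and it equals the integral in
\eqref{e:dual}.
\end{proof}

\section{Upper bound}\label{s:up}

Put two distinct points of $W$ at distance $2^{-r}$, where $r\ge0$ is the
largest integer such that their fields $\omega^r$ agree on $B_r$ and their steps
$z_j$ agree for $-r<j\le r$. Let $\dd$ be the corresponding Kantorovich distance
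on $\cP(W)$, and define
\[
I^-(\mu):=\lim_{\delta\downarrow0}\liminf_{n\to\infty}
-\frac1n\log P\big(\dd(L_n,\mu)<\delta\big).
\]
Define $I^+\ge I^-$ in the same way with $\limsup$. Both functions are lower
semicontinuous. Since $\cP(W)$ is compact, the large deviations principle and
the goodness of $I$ follow from $I^+\le I\le I^-$, see
\cite[Theorem 4.1.11]{DZ}. Outside $\cM_1$ we have $I^-=+\infty$, because
$|L_n(f\circ S-f)|\le2\|f\|_\infty/n$. In this section we prove

\begin{prop}\label{p:up}
For $\mu\in\cM_1$ one has $I^-(\mu)\ge I(\mu)$ and $I^-(\mu)\ge H(\mu)$.
\end{prop}

\subsection{Compactification of the lag}
Fix $\theta\in\R^d$ and $\eta>0$. On the compact space
$\hat W:=W\times[0,+\infty]$ consider the continuous map
\[
\hat S(w,D):=\big(Sw,\,(D+\eta-\theta\cdot z_1)^+\big).
\]
The sets $\{D<\infty\}$ and $\{D=\infty\}$ are invariant. Along the orbit of
$(w,0)$, the second coordinate at time $t$ is the \emph{lag}
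\begin{equation}\label{e:lag}
D_t=\max_{0\le j\le t}\big[\theta\cdot(X_j-X_t)+\eta(t-j)\big].
\end{equation}
Let $\hat L_n:=\frac1n\sum_{t<n}\delta_{\hat S^t(w,0)}$, where $w$ is as in the
definition of $L_n$. Its marginal on $W$ is $L_n$. Define a continuous function
on $\hat W$ by
\[
g(w,D):=(\theta\cdot z_1-\eta-D)^+-\theta\cdot z_1+\eta .
\]
Then $g=D\circ\hat S-D$ on $\{D<\infty\}$, and $g=\eta-\theta\cdot z_1$ on
$\{D=\infty\}$. In particular $\hat L_n(g)=D_n/n\ge0$.

Call $\hat\mu\in\cP(\hat W)$ \emph{admissible} if it is $\hat S$-invariant and
$\hat\mu(g)\ge0$. Any other measure has a neighbourhood which, for large $n$,
contains no possible value of $\hat L_n$. For admissible $\hat\mu$, let
$\mu',\mu''\in\cM$ be the marginals on $W$ of its restrictions to $\{D<\infty\}$
and $\{D=\infty\}$.

\begin{lemma}\label{l:adm}
If $\hat\mu$ is admissible, then $\lim_k\theta\cdot X_k/k\ge\eta$ holds
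$\mu'$-a.e., and $\theta\cdot m(\mu'')\le\eta$.
\end{lemma}

\begin{proof}
On $\{D<\infty\}$ we have $D\circ\hat S^k\ge\eta k-\theta\cdot X_k$, and
$\liminf_kD\circ\hat S^k<\infty$ a.e.\ by Poincar\'e recurrence. This proves the
first claim. On the same set, $g$ is the bounded pointwise limit of
$\min\{D,N\}\circ\hat S-\min\{D,N\}$ as $N\to\infty$, so its integral there
vanishes. Hence $0\le\hat\mu(g)=\eta|\mu''|-\theta\cdot m(\mu'')$.
\end{proof}

\subsection{Change of probability}
We now use one test function at finite lag and another at infinite lag.

\begin{lemma}\label{l:loc}
Let $\hat\mu$ be admissible and $c<J(\mu')+H(\mu'')$. Then $\hat\mu$ has a
neighbourhood $\hat U$ such that
$\limsup_n\frac1n\log P(\hat L_n\in\hat U)\le-c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:H} and monotone convergence, we can choose $G\in\mathcal G$ and
$r$ such that $c<J_r(\mu')+\mu''(G)$, and such that $G$ depends on $\omega$ only
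through $\omega^r$ on $B_r$. Let $\eps\in\,]0,1[$ and choose $K>1$ with
$\hat\mu(K-1<D<\infty)\le\eps$. Let $\chi:[0,+\infty]\to[0,1]$ be continuous,
equal to $1$ on $[0,K-1]$ and to $0$ on $[K,+\infty]$. Put
$\bar\mu:=\mu'/|\mu'|$, or let $\bar\mu$ be any element of $\cM_1$ if $\mu'=0$.

For $\ell$ large and $b\in\cB_{\ell,r}$ with path $\gamma$, define
\begin{align*}
\Delta(b)&:=\eps\ell+C_r\,\#\big\{k<\ell:\
\theta\cdot\gamma_k\le K+\|\theta\|_1(r+\eps\ell)\big\},\\
F(b)&:=\log\frac{\bar\mu(b)+P(b)}{2P(b)}-\Delta(b).
\end{align*}
We regard $\Delta$ and $F$ as continuous functions on $W$. Note that
$|F|\le C\ell$, with $C$ depending only on $r$ and $\cR$. Set
\[
G_\ell:=\sum_{k<\ell}G\circ S^k,\qquad
\Psi:=\chi(D)\,F+(1-\chi(D))\,G_\ell\in C(\hat W).
\]

\emph{Step 1: an exponential bound.} Regard $P$ as a measure on $W$, the steps
$z_j$ with $j\le0$ being equal to the fixed step. Let $\cF_t$ be generated by
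$\cB_{t,r}$. Then $D_t$ is $\cF_t$-measurable, and
$\Psi_t:=\Psi(\hat S^t(w,0))$ is $\cF_{t+\ell}$-measurable. Conditionally on all
of $\omega$ and on the steps up to time $t$, the variable $e^{G_\ell\circ S^t}$
has mean $1$. Hence $E[e^{G_\ell\circ S^t}\,|\,\cF_t]=1$.

Given $\cF_t$, the future steps are uniform, and the environment has law $\bbP$
conditioned on an $r$-pattern. Translate by $-X_t$, and let $V'$ be the set that
carries this pattern. If $D_t\le K$, then \eqref{e:lag} gives
$V'\subset\{x:\theta\cdot x\le K+\|\theta\|_1r\}$. So every bad time of
Lemma~\ref{l:dec} is counted in $\Delta(b)$, and part (ii) of that lemma yields
\[
P(S^tw\in b\,|\,\cF_t)\le e^{\Delta(b)}P(b)\qquad\text{on }\{D_t\le K\}.
\]
Summing over $b$, we get $E[e^{F\circ S^t}\,|\,\cF_t]\le1$ on $\{D_t\le K\}$. By
convexity of the exponential, $E[e^{\Psi_t}\,|\,\cF_t]\le1$ everywhere.

Consequently, in each residue class modulo $\ell$, the exponential of the sum of
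the $\Psi_t$ with $t\le n-\ell$ has mean at most $1$. Jensen's inequality over
the $\ell$ classes gives
\begin{equation}\label{e:expo}
E\exp\big(n\hat L_n(\Psi)/\ell\big)\le e^{\|\Psi\|_\infty}.
\end{equation}

\emph{Step 2: the mean of $\Psi$.} By the choice of $K$,
\[
\hat\mu(\Psi)\ge\mu'(F)+\ell\,\mu''(G)-\eps\ell\,(C+\|G\|_\infty).
\]
Moreover $\mu'(F)\ge|\mu'|\,\Ent_{\ell,r}(\bar\mu)-\log2-\mu'(\Delta)$. By
Lemma~\ref{l:adm}, Lemma~\ref{l:J} applies to $\bar\mu$ when $\mu'\ne0$, and
\[
\limsup_{\ell\to\infty}\mu'(\Delta)/\ell\le\eps+C_r\|\theta\|_1\eps/\eta .
\]
Thus $\liminf_\ell\hat\mu(\Psi)/\ell\ge J_r(\mu')+\mu''(G)-C'\eps$, with $C'$
independent of $\eps$. Take $\eps$ small and then $\ell$ large, so that
$\hat\mu(\Psi)>c\ell$. By \eqref{e:expo} and Markov's inequality, the open set
$\hat U:=\{\hat\nu:\hat\nu(\Psi)>c\ell\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:up}]
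Suppose that $c<J(\mu')+H(\mu'')$ for every admissible $\hat\mu$ with marginal
$\mu$. The set of all elements of $\cP(\hat W)$ with marginal $\mu$ is compact.
Cover it by finitely many open sets, each of which either is given by
Lemma~\ref{l:loc} or is eventually avoided by $\hat L_n$. By compactness, their
union contains every measure whose marginal is close enough to $\mu$. Hence
$I^-(\mu)\ge c$.

For admissible $\hat\mu$ with marginal $\mu$, Lemmas~\ref{l:adm} and \ref{l:H}
give
\begin{align*}
J(\mu')+H(\mu'')&\ge J(\mu')+H(\mu'')+\theta\cdot m(\mu'')-\eta\\
&\ge\int\min\{J,\,H+\theta\cdot m\}\,d\lambda_\mu-\eta .
\end{align*}
As $\theta$ and $\eta$ are arbitrary, $I^-(\mu)\ge I(\mu)$ by \eqref{e:dual}. If
$\theta=0$, Lemma~\ref{l:adm} forces $\mu'=0$, and we obtain
$I^-(\mu)\ge H(\mu)$.
\end{proof}

\section{Laws of large numbers}\label{s:lln}

We shall compare empirical processes as follows. Let a path $\gamma$ of length
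$n$ contain, over disjoint time intervals, translates of paths
$\gamma^1,\dots,\gamma^p$ of length $\ell$. Let
$\omega,\omega^{(1)},\dots,\omega^{(p)}\in\Omega$. For $0\le k<\ell$, call the
$k$-th time of the $i$-th interval \emph{matched} if the first $r$ digits of
$\omega$ in the current window of $\gamma$ coincide, up to translation, with
those of $\omega^{(i)}$ in $\gamma^i_k+B_r$. If all but $N$ of the $n$ times are
matched, then
\begin{equation}\label{e:match}
\dd\Big(L_n(\omega,\gamma),\,\frac1p\sum_{i=1}^pL_\ell(\omega^{(i)},\gamma^i)\Big)
\le2^{-r}+\frac{N+2rp}{n}.
\end{equation}
Indeed, apart from $2r$ times near the ends of each interval, a matched time
gives two atoms at distance at most $2^{-r}$, and we couple mass $1/n$ between
them.

If $\nu\in\cM_e$, then $L_n(\omega,(z_1,\dots,z_n))\to\nu$ holds $\nu$-a.s. We
draw two consequences, one for each entropy.

\begin{lemma}\label{l:erg}
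For $\nu\in\cM_e$ one has $I^+(\nu)\le J(\nu)$.
\end{lemma}

\begin{proof}
We may assume $m(\nu)\ne0$. Let $A_n$ be the union of the blocks of $\cB_{n,r}$
that meet $\{\dd(L_n,\nu)<2^{-r}\}$. Then $\nu(A_n)\to1$. By \eqref{e:match},
for large $n$ we have $\dd(L_n,\nu)<3\cdot2^{-r}$ on $A_n$. The entropy
inequality $\nu(A_n)\log(1/P(A_n))\le\log2+\Ent_{n,r}(\nu)$ now gives
\[
\limsup_{n\to\infty}-\frac1n\log P\big(\dd(L_n,\nu)<3\cdot2^{-r}\big)\le J_r(\nu).
\]
Let $r\to\infty$.
\end{proof}

\begin{lemma}\label{l:paths}
Let $\nu\in\cM_e$, $v=m(\nu)$ and $\eps,\delta>0$. For all large $\ell$ there
are $\omega\in\Omega$ and a set $\Gamma\subset\cR^\ell$ of paths with a common
endpoint, such that $|\Gamma|\ge|\cR|^{\ell}e^{-\ell(H(\nu)+\eps)}$ and
\begin{equation}\label{e:typ}
\dd(L_\ell(\omega,\gamma),\nu)<\eps,\qquad
\max_{k\le\ell}|\gamma_k-kv|\le\delta\ell
\end{equation}
for every $\gamma\in\Gamma$.
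\end{lemma}

\begin{proof}
Under $\nu$, the conditional probability of $\gamma=(z_1,\dots,z_\ell)$ given
$(\omega,(z_j)_{j\le0})$ is $Q_\ell:=\prod_{k<\ell}q_\nu(z_1)\circ S^k$. By the
ergodic theorem, $\ell^{-1}\log Q_\ell\to H(\nu)-\log|\cR|$ a.s. So, with
probability tending to $1$, both \eqref{e:typ} and
$Q_\ell\le|\cR|^{-\ell}e^{\ell(H(\nu)+\eps/2)}$ hold. Fix a value of
$(\omega,(z_j)_{j\le0})$ for which this event has conditional probability at
least $1/2$. Then at least $\frac12|\cR|^\ell e^{-\ell(H(\nu)+\eps/2)}$ paths
satisfy \eqref{e:typ}. They have $O(\ell^d)$ possible endpoints, and we keep the
most frequent one.
\end{proof}

\section{Lower bound}\label{s:low}

\begin{prop}\label{p:low}
For $\mu\in\cM_1$ one has $I^+(\mu)\le I(\mu)$.
\end{prop}

The proof rests on two constructions, both of which use $d\ge2$. The first
joins two pieces of trajectory after displacing one of them.

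\begin{lemma}\label{l:conv}
The function $I^+$ is convex.
\end{lemma}

\begin{proof}
By lower semicontinuity it suffices to treat the midpoint $\alpha$ of
$\alpha_1,\alpha_2\in\cM_1$. Fix $\eta\in\,]0,1/2[$ and $r$ with
$2^{-r}\le\eta$. For large $n$ put $\ell:=\lfloor(1-\eta)n/2\rfloor$ and
$s:=n-2\ell\in[\eta n,\eta n+2]$. Let $\cR_s$ be the set of endpoints of paths of
length $s$. By assumption (b), $\cR$ lies in no affine hyperplane. It thus
contains $d+1$ affinely independent points, and $|\cR_s|\ge s^d/d!$.

Let $\gamma^1,\gamma^2$ be paths of length $\ell$, and let $\eps\in\,]0,\eta[$.
Given $y\in\cR_s$, start $\gamma^2$ from $x:=\gamma^1_\ell+y$, and call $k<\ell$
bad if $\dist(x+\gamma^2_k,V_r(\gamma^1))\le\eps\ell$. For large $\ell$, the
$\eps\ell$-neighbourhood of $V_r(\gamma^1)$ is covered by $O(1/\eps)$ cubes of
side $O(\eps\ell)$, so it has $O(\eps^{d-1}\ell^d)$ points. The number of bad
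times, averaged over $y\in\cR_s$, is therefore at most
$C\eps^{d-1}\eta^{-d}\ell$, where $C$ depends only on $\cR$. Fix $\eps$ so small
that this is at most $\eta\ell$. For each pair $(\gamma^1,\gamma^2)$ choose a
$y$ with at most $\eta\ell$ bad times, and a path of length $s$ ending at $y$.
Let $\gamma\in\cR^n$ be the concatenation of $\gamma^1$, this path and
$\gamma^2$. Distinct pairs give distinct paths $\gamma$.

Set $A_i:=\{\omega:\dd(L_\ell(\omega,\gamma^i),\alpha_i)<\eta\}$. Let $E_1$ be
the union of the $r$-patterns on $V_r(\gamma^1)$ that meet $A_1$. Let $V^\circ$
be the union of the windows $x+\gamma^2_k+B_r$ over the times $k<\ell$ that are
not bad, and let $E_2$ be the union of the $r$-patterns on $V^\circ$ that meet
$\{\omega:T_x\omega\in A_2\}$. By Lemma~\ref{l:dec}(i) and translation
invariance,
\[
\bbP(E_1\cap E_2)\ge e^{-\eps\ell}\,\bbP(A_1)\,\bbP(A_2).
\]
For $\omega\in E_1\cap E_2$, we can apply \eqref{e:match} with $p=2$, suitable
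$\omega^{(i)}\in A_i$ and $N\le s+\eta\ell$. It shows that
$\dd(L_n(\omega,\gamma),\alpha)<4\eta$ for large $n$. Summing over the pairs of
paths,
\[
P\big(\dd(L_n,\alpha)<4\eta\big)\ge|\cR|^{-s}e^{-\eps\ell}
\prod_{i=1,2}P\big(\dd(L_\ell,\alpha_i)<\eta\big).
\]
Letting $n\to\infty$ and then $\eta\to0$, we get
$I^+(\alpha)\le\frac12I^+(\alpha_1)+\frac12I^+(\alpha_2)$.
\end{proof}

The second construction reproduces the mass at infinite lag. We build a large
finite circuit, pay for its environment once, and run around it repeatedly.

\begin{lemma}\label{l:trap}
If $\mu\in\cM_1$ and $m(\mu)=0$, then $I^+(\mu)\le H(\mu)$.
\end{lemma}

\begin{proof}
Fix $\eps\in\,]0,1[$ and $r$ with $2^{-r}\le\eps$. Below, $C$ denotes constants
that depend only on $\cR$. By Lemma~\ref{l:H} and the law of large numbers for
an i.i.d.\ sample from $\lambda_\mu$, there are $\nu_1,\dots,\nu_p\in\cM_e$, with
drifts $v_i$, such that
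\[
\dd\Big(\frac1p\sum_i\nu_i,\mu\Big)<\eps,\qquad
\frac1p\sum_iH(\nu_i)<H(\mu)+\eps,\qquad \Big|\sum_iv_i\Big|<\eps p .
\]

\emph{Step 1: an almost closed polygon.} Since $d\ge2$, we can choose
$a_i\in\R^d$ with $|a_i-\sum_{j<i}v_j|<\eps$ and $a_j-a_i\notin\R v_i$ whenever
$i\ne j$. Consider the segments $\mathcal S_i:=a_i+[0,1]v_i$. For $j\neq i$,
there is at most one $t\in[0,1]$ with $a_i+tv_i\in\mathcal S_j$. Indeed, if
$v_i\ne0$, two such values would put $a_j$ on the line $a_i+\R v_i$; if $v_i=0$,
a single one would give $a_i-a_j\in\R v_j$. We can therefore fix
$\delta\in\,]0,\eps[$ such that each set
\[
\mathcal T_i:=\Big\{t\in[0,1]:\
\dist\Big(a_i+tv_i,\,\bigcup_{j\ne i}\mathcal S_j\Big)\le4\delta\Big\}
\]
has Lebesgue measure less than $\eps$. It is a union of at most $p$ intervals.

\emph{Step 2: the environment.} Fix $\ell$ so large that $\delta\ell\ge r+1$,
$\eps\ell\ge p+2r$, and Lemma~\ref{l:paths} applies to every $\nu_i$. It provides
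$\omega^{(i)}$ and $\Gamma_i$, with common endpoint $y_i$. Choose $x_i\in\Z^d$
with $|x_i-\ell a_i|\le1$, and define the tubes
$U_i:=\{x\in\Z^d:\dist(x,\ell\mathcal S_i)\le2\delta\ell\}$. Set
$\bar\omega_x:=\omega^{(i)}_{x-x_i}$ if $x$ lies in $U_i$ and in no other tube,
and define $\bar\omega$ arbitrarily elsewhere.

Start a path of $\Gamma_i$ from $x_i$. By \eqref{e:typ}, its window at time $k$
lies within distance $2\delta\ell$ of $\ell a_i+kv_i$. So the window is contained
in $U_i$, and it avoids the other tubes unless $k/\ell\in\mathcal T_i$. Thus all
but at most $\eps\ell+p$ of its times are matched between $\bar\omega$ and
$\omega^{(i)}$.

\emph{Step 3: the loops.} By assumption (b), any $x\in\Z^d$ is a sum of at most
$C|x|$ steps. Fix connecting paths from $0$ to $x_1$, from $x_i+y_i$ to
$x_{i+1}$ for $i<p$, and from $x_p+y_p$ to $0$, of total length at most
$C\eps p\ell$. Inserting one path of each $\Gamma_i$ between them, we obtain a
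family of loops from $0$ to $0$, all of the same length
$M\in[p\ell,(1+C\eps)p\ell]$. The first $M$ steps of the walk form one of these
loops with probability at least
\[
|\cR|^{-C\eps p\ell}\prod_{i=1}^pe^{-\ell(H(\nu_i)+\eps)}
\ge e^{-M(H(\mu)+C\eps)}.
\]
Let $A$ be the event that $\omega^r=\bar\omega^r$ on all the windows of all these
loops. By (A1) it has a positive probability, which does not depend on $n$.
Suppose that $A$ occurs and that the walk begins with $\lceil n/M\rceil$ such
loops. Then \eqref{e:match}, applied to the $p\lfloor n/M\rfloor$ pieces of the
complete loops, gives $\dd(L_n,\mu)<C\eps$ for large $n$. Therefore
\[
\limsup_{n\to\infty}-\frac1n\log P\big(\dd(L_n,\mu)<C\eps\big)\le H(\mu)+C\eps,
\]
and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:low}]
Let $\mu=\mu'+\mu''$ with $m(\mu'')=0$. Then $\mu$ is the barycentre of the
probability measure $\lambda_{\mu'}+|\mu''|\,\delta_{\mu''/|\mu''|}$, where the
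second term is absent if $\mu''=0$. Apply Jensen's inequality to the convex lower
semicontinuous function $I^+$. With Lemmas~\ref{l:erg} and \ref{l:trap}, it gives
$I^+(\mu)\le J(\mu')+H(\mu'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:up} and \ref{p:low} give $I^-=I^+=I$, and hence the large
deviations principle with good rate $I$. Convexity follows from
Lemma~\ref{l:conv}, and $I\ge H$ from Proposition~\ref{p:up}. If $m(\mu)=0$, the
choice $\mu''=\mu$ in \eqref{e:I} gives $I(\mu)\le H(\mu)$. If $\mu$ is ergodic,
then $\mu''$ is a multiple of $\mu$, so that $m(\mu)\neq0$ forces $\mu''=0$ and
$I(\mu)=J(\mu)$.
\end{proof}

\begin{rem}
Assumption (b) was used only in this section. Suppose instead that $0$ is not in
the convex hull of $\cR$, so that $\theta\cdot z\ge1$ on $\cR$ for some
$\theta$. Then, in Lemma~\ref{l:conv}, no time is bad once $\eps$ is small,
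whatever $y$ is. No element of $\cM_1$ has zero drift, and
Theorem~\ref{t:main} holds with $I=J$ on $\cM_1$. Reading one coordinate as
time, we obtain the averaged process-level principle for every dynamic
environment whose space-time law satisfies (A1) and (A2). This answers the
question mentioned in \cite{RSY} for that class, though not in general.
\end{rem}

\section{Contraction principles}\label{s:contr}

From now on $\pi$ is again arbitrary.

\begin{proof}[Proof of Corollary~\ref{c:vel}]
We have $X_n/n=\int z_1\,dL_n$. By the contraction principle
\cite[Theorem 4.2.1]{DZ}, the velocity satisfies a large deviations principle
with convex good rate $I_1(v)=\inf\{I(\mu):m(\mu)=v\}$. In \eqref{e:I} we have
$m(\mu')=m(\mu)$, and the least value of $H(\mu'')$ among measures of zero drift
and mass $1-|\mu'|$ is $(1-|\mu'|)\xi$. This proves \eqref{e:I1}. Since $I=H$ at
zero drift, $I_1(0)=\xi$.

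Suppose that $\pi$ depends on one site, and put
$\Lambda(\sigma,\theta):=\log\sum_z\pi(\sigma,z)e^{\theta\cdot z}$. For
$q\in\cP(\cR)$ with mean $m(q)$,
\[
\Ent(q\,|\,\pi(\sigma,\cdot))-\theta\cdot m(q)\ge-\Lambda(\sigma,\theta),
\]
with equality for a suitable $q$. Applied to $q_\mu$, this gives
$\xi\ge-\max_\sigma\Lambda(\sigma,\theta)$ for every $\theta$. For the converse,
consider the ergodic measure with constant environment $\sigma$ and i.i.d.\ steps
of law $q$, whose entropy $H$ is $\Ent(q|\pi(\sigma,\cdot))$. Mix these measures
according to $\rho\in\cP(\Sigma\times\cP(\cR))$. Lemma~\ref{l:H} and the minimax
theorem give
\[
\xi\le\min_\rho\,\sup_\theta\int
\big[\Ent(q|\pi(\sigma,\cdot))-\theta\cdot m(q)\big]\,d\rho
=-\inf_\theta\max_\sigma\Lambda(\sigma,\theta).\qedhere
\]
\end{proof}

\subsection{Computations}
Let $f\in C(W)$; this covers the observables \eqref{e:obs}. By Varadhan's lemma
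and the homogeneity of $J$ and $H$, the limit of
$\frac1n\log E\,e^{nL_n(f)}$ exists and equals
\[
\max\Big\{\sup_{\nu\in\cM_e}\big[\nu(f)-J(\nu)\big],\
\max_{\mu\in\cM_1,\ m(\mu)=0}\big[\mu(f)-H(\mu)\big]\Big\}.
\]
The two terms are the two mechanisms described in the introduction.

To see that $I$ is not affine, take nearest-neighbour steps and
$\Sigma=\{0,1\}$. Let $\nu_\pm^\sigma$ be the point mass with constant
environment $\sigma$ and constant step $\pm e_1$. Its block of length $n$
prescribes at least $n(2r+1)^{d-1}$ spins, each of conditional probability at
most $1-c_1$. Hence $I(\nu_\pm^\sigma)=J(\nu_\pm^\sigma)=+\infty$. Yet
$\mu:=\frac12(\nu_+^0+\nu_-^1)$ has zero drift, so that
$I(\mu)=H(\mu)<\infty$.

The same measure shows that Theorem~\ref{t:main} is false for $d=1$. There, the
net number of crossings of every edge is zero or has the sign of $X_n$. If $L_n$
were close to $\mu$, the total net crossing number would be about $n/2$ for the
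edges whose left end has spin $0$, and about $-n/2$ for the other edges. This is
impossible.

\section{The assumptions on the environment}\label{s:ex}

We prove Proposition~\ref{p:ex}. Case (i) is immediate. In cases (ii) and (iii)
the single-site conditional probabilities are bounded below by some $c>0$, which
gives (A1). For (A2) it suffices, by summation, to consider events $A,A'$ that
fix the full spins on $V,V'$.

\subsection{Dobrushin's regime}
Let $\mathsf C$ be Dobrushin's interdependence matrix and
$\mathsf D:=\sum_{k\ge0}\mathsf C^k$. It is translation invariant, with summable
rows. Let $x\in V$, and let $A_1$ fix the spins on a subset of
$V\setminus\{x\}$. Apply Dobrushin's comparison theorem
\cite[Theorem 8.20]{G} to the specification conditioned on $A_1$. It shows that
the laws of $\omega_x$ under $\bbP(\cdot\,|A_1)$ and
$\bbP(\cdot\,|A_1\cap A')$ differ in total variation by at most
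\[
\sum_{y\in V'}\mathsf D_{xy}\le\sum_{|y|\ge\eps n}\mathsf D_{0y}=o(1).
\]
Both laws give each spin probability at least $c$. Revealing the at most $n$
sites of $V$ one at a time, we get $|\log\bbP(A|A')-\log\bbP(A)|=o(n)$, uniformly
in $A$ and $A'$.

\subsection{The Ising model}
Let $\delta_k$ be the difference between the magnetizations at the origin with
plus and with minus boundary conditions outside $B_k$. In the cases considered,
\begin{equation}\label{e:ising}
k^{d-2}\delta_k\to0 .
\end{equation}
For $d=2$, \eqref{e:ising} is equivalent to uniqueness of the Gibbs measure
\cite[Chapter 3]{FV}, which holds at the critical point because the spontaneous
magnetization vanishes there \cite{Ya}. In zero field and for $\beta<\beta_c$,
the sequence $\delta_k$ decays exponentially in every dimension \cite{DRT}.

Let $k:=\lfloor\eps n/4\rfloor$. Tile $\Z^d$ by cubes of side $k$, and let
$\Lambda$ be the union of the cubes within distance $k$ of $V$. Its outer
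boundary $\partial\Lambda$ separates $V$ from $V'$ and is at distance more than
$k$ from both. Since $V\subset B_n$, we have
$|\partial\Lambda|\le C_\eps n^{d-1}$. Put
$\varphi:=\log\bbP(A\,|\,\omega|_{\partial\Lambda})$. Flipping one spin of
$\partial\Lambda$ changes $\varphi$ by at most a constant $C$. By the Markov
property,
\[
\bbP(A|A')=\mathbb E[e^{\varphi}|A'],\qquad
\frac1{\bbP(A|A')}=\mathbb E[e^{-\varphi}|A\cap A'].
\]
The same identities hold with $A'$ omitted. By Jensen's inequality,
\[
\mathbb E[\varphi|A']\le\log\bbP(A|A')\le\mathbb E[\varphi|A\cap A'],\qquad
\mathbb E[\varphi]\le\log\bbP(A)\le\mathbb E[\varphi|A].
\]
Let $\bbP^\pm$ be $\bbP$ conditioned to be $\pm$ on $V\cup V'$. By the FKG
inequality, each of the four measures above lies stochastically between $\bbP^-$
and $\bbP^+$. Moreover, the magnetizations of $\bbP^+$ and $\bbP^-$ at a site of
$\partial\Lambda$ differ by at most $\delta_k$. Using a monotone coupling with
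$\bbP^-$, we see that each of the four expectations is within
$C|\partial\Lambda|\delta_k$ of $\mathbb E^-[\varphi]$. This is $o(n)$ by
\eqref{e:ising}, and (A2) follows.

\subsection{A mixing field without large deviations}
Let $\ell_1:=100$ and $\ell_{j+1}:=\ell_j^6$. Independently for all $j\ge1$ and
$x\in\Z^d$, give $x$ a $j$-mark with probability $e^{-\sqrt{\ell_j}}$. Retain a
$j$-mark if there is no other $j$-mark within distance $\ell_j^2$. Let $U$ be the
union of the cubes $x+B_{\ell_j}$ around all retained $j$-marks, for all $j$.
Given $U$, let the spins $\omega_x\in\{0,1\}$ be independent, equal to $1$ with
probability $2/3$ on $U$ and $1/3$ elsewhere. This field is a factor of an
i.i.d.\ field, hence mixing, and it satisfies (A1).

Take nearest-neighbour steps and a one-site kernel with
$\pi(1,e_1)>\pi(0,e_1)$. Let $a>a'$ be the conditional means of
$\pi(\omega_x,e_1)$ for $x\in U$ and for $x\notin U$.

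First let $n=\ell_k$, with $k$ large. The origin carries a retained $k$-mark with
probability at least $\frac12e^{-\sqrt n}$, so that
$P(X_n=ne_1)\ge\frac12e^{-\sqrt n}a^n$. A large deviations principle would
therefore have rate at most $-\log a$ at $e_1$. It would imply, for every
$\eps>0$,
\begin{equation}\label{e:false}
\liminf_{n\to\infty}\frac1n\log P\big(X_n\cdot e_1>(1-\eps)n\big)\ge\log a .
\end{equation}

Now let $n=\ell_k^2$. Since $\sqrt{\ell_{k+1}}=n^{3/2}$, a cube of index $j>k$
meets $B_n$ only with superexponentially small probability. Exclude this event. A
path with $\gamma_n\cdot e_1>(1-\eps)n$ has fewer than $\eps n$ steps other than
$e_1$, so there are at most $e^{\kappa(\eps)n}$ such paths, where
$\kappa(\eps)\to0$ as $\eps\to0$. Each of them makes at least $(1-\eps)n$ steps
$e_1$ from sites with distinct first coordinates. A cube of index $j$ contains at
most $2\ell_j+1$ of these sites, and the path meets at most
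$1+n/(\ell_j^2-2\ell_j)$ cubes of index $j$. Summing over $j\le k$, at most $n/2$
of these sites lie in $U$. Given $U$, the path thus has averaged probability at
most $a^{n/2}(a')^{(1/2-\eps)n}$. The left side of \eqref{e:false} is therefore at
most
\[
\kappa(\eps)+\tfrac12\log a+\big(\tfrac12-\eps\big)\log a',
\]
which is less than $\log a$ for small $\eps$. This contradiction completes the
proof of Proposition~\ref{p:ex}.\qed

\end{document}
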